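\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title{A transfer argument for thin buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a Coxeter group whose growth series converges at $t>0$. A theorem
of Dymara says that the weighted $L^2$--Betti numbers $b^k_t$ of the Davis
complex of $W$ vanish for $k>0$. We give a short proof that uses no metric, no
contraction of the Davis complex and no operator norm estimate. By
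inclusion--exclusion, $b^k_t$ is a finite linear combination of traces of
operators on finite-dimensional spaces, and each of these operators has square
zero. The consequence for large $t$, when the Davis complex is a homology
manifold, is also proved.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite, let $\Sigma$ be its Davis
complex, and let $\rho_W$ be the radius of convergence of its growth series
$W(t)$. In \cite{Dy} Dymara attached to every real $t>0$ weighted
$L^2$--Betti numbers $b^k_t$ of $\Sigma$. When $t$ is an integer $q$, they are
the $L^2$--Betti numbers of any building of type $W$ and thickness $q+1$ that
comes from a $BN$--pair. His main theorem \cite[Theorem 10.3]{Dy} states that
if $t<\rho_W$, then $b^k_t=0$ for all $k>0$ and $b^0_t=1/W(t)$. The
calculation of the $L^2$--cohomology of buildings of large thickness by Davis,
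Dymara, Januszkiewicz and Okun \cite{DDJO} rests on this result.

The proof in \cite[Sections 9 and 10]{Dy} starts from Moussong's $CAT(0)$
metric on $\Sigma$. The geodesic contraction is approximated by a chain
homotopy with controlled supports and coefficients. This homotopy is then shown
to be a bounded operator, by an estimate that compares geodesics with
galleries. For right-angled groups there is also a Mayer--Vietoris argument
\cite[Section 8]{Dy}. We know of no other proof for general $W$.

Our proof is modelled on the transfer in the cohomology of finite groups. For
each finite special subgroup $W_T$, the complex $\Sigma$ retracts onto the
Davis complex $\Sigma_T$ of $W_T$, which is a finite cone. A cochain pulled
back from $\Sigma_T$ is bounded, and therefore square-summable when
$t<\rho_W$. This is the only use we make of the hypothesis. Pull a
$k$--cochain back from $\Sigma_T$, take its harmonic part, and restrict to
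$\Sigma_T$ again. The resulting operator $Q_T$ produces cocycles and kills
coboundaries. On a cone these are the same thing if $k>0$, so $Q_T$ has trace
zero. On the other hand, an inclusion--exclusion identity (Lemma \ref{lem:ie})
gives
\[
b^k_t=\sum_T m_T\,\tr_T Q_T
\]
for certain integers $m_T$, and the theorem follows.

Sections \ref{sec:davis} and \ref{sec:betti} recall the definitions, and
Section \ref{sec:zero} repeats Dymara's easy calculation of $b^0_t$. The new
argument is in Sections \ref{sec:retr} and \ref{sec:van}. It needs only
textbook facts about word length, and does not even use the contractibility of
$\Sigma$. Section \ref{sec:dual} is needed only for the corollary about
manifolds \cite[Corollary 10.4]{Dy}. There we obtain Dymara's Poincar\'e
duality from the uniqueness of projective resolutions, which replaces his
comparison of three cell structures.

Several ingredients are old. The retractions are Tits' projections onto
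residues (see Abramenko--Brown \cite[Section 5.3]{AB}); Godelle and Paris
\cite{GP} used them to retract Salvetti complexes. Lemma \ref{lem:ie} is a
cochain version of the alternating sums over descent sets with which Solomon
\cite{So} and Steinberg \cite{St} computed growth series. For projective
resolutions over Hecke algebras see Opdam--Solleveld \cite{OS} and
Terragni--Weigel \cite{TW}, and for the freedom to change the acyclic complex
when computing $b^k_t$ see Mogilski \cite{Mo}. What appears to be new is the
trace formula above, which concerns a single Betti number rather than the Euler
characteristic.

\setcounter{section}{-1}

\section{Davis complex}\label{sec:davis}

Write $d(w)$ for the length of $w\in W$, and put
$L(w)=\{s\in S\mid d(sw)<d(w)\}$. For $T\subseteq S$, let $W_T$ be the
subgroup generated by $T$, and let $W_T(t)=\sum_{w\in W_T}t^{d(w)}$. Let $\F$
be the set of those $T$ for which $W_T$ is finite. We use the following
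standard facts (Bourbaki \cite[Chapter IV, \S1 and its exercises]{Bo}, Davis
\cite[Chapter 4]{Da}).

\begin{itemize}
\item[(C1)] Reduced words for elements of $W_T$ have all their letters in $T$.
Each $w\in W$ factors uniquely as $uv$ with $u\in W_T$ and
$L(v)\cap T=\emptyset$, and then $d(w)=d(u)+d(v)$. Symmetrically, each coset
$wW_T$ has a unique shortest element $x$, and $d(xu)=d(x)+d(u)$ for
$u\in W_T$.
\item[(C2)] If $s\in S$ and $s'\in L(vs)\setminus L(v)$, then $vs=s'v$. (This
is a case of the exchange condition.)
\item[(C3)] $L(w)\in\F$ for every $w$. If $T\in\F$, the longest element $w_T$
of $W_T$ satisfies $d(w_T)=d(u)+d(u^{-1}w_T)$ for all $u\in W_T$.
\end{itemize}

A \emph{spherical coset} is a set $wW_U$ with $U\in\F$. The $k$--simplices of
the Davis complex $\Sigma$ are the chains
$\tau=(\tau_0\subsetneq\dots\subsetneq\tau_k)$ of spherical cosets, oriented
by this order. The chamber $D$ is the subcomplex spanned by the vertices
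$W_U$, $U\in\F$, and $D^{(k)}$ is its set of $k$--simplices. A simplex
$\sigma$ of $D$ has stabiliser $W_\sigma=\sigma_0$. Every simplex $\tau$ is a
translate of exactly one simplex $\sigma$ of $D$, and $\tau=x\sigma$ precisely
when $x\in\tau_0$. Let $d(\tau)$ be the length of the shortest element of
$\tau_0$.

For $T\in\F$, the spherical cosets contained in $W_T$ span a subcomplex
$\Sigma_T$. It is the Davis complex of $W_T$, and it is a finite cone with apex
$W_T$.

For $t>0$, let $L^2_tC^k(\Sigma)$ be the Hilbert space of complex
$k$--cochains with
\[
\|f\|_t^2=\sum_\tau|f(\tau)|^2\,t^{d(\tau)}<\infty .
\]
We write $\one_\tau$ for the characteristic function of a simplex $\tau$. The
simplicial coboundary $\delta$ is bounded on these spaces. Its adjoint is
$\partial^t=t^{-d}\,\partial\, t^{d}$, where $\partial$ is the ordinary
boundary and $t^d$ is multiplication by $t^{d(\tau)}$. An element of
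$L^2_tC^k(\Sigma)$ is \emph{harmonic} if it is a cocycle orthogonal to
$\delta L^2_tC^{k-1}(\Sigma)$. The space of harmonic cochains is isomorphic
both to the reduced cohomology of $\delta$ and to the reduced homology of
$\partial^t$ (kernel modulo the closure of the image). We denote the orthogonal
projection onto it by $P$.

\section{Weighted Betti numbers}\label{sec:betti}

We recall how dimensions are measured; see \cite[Chapters 19 and 20]{Da}. The
Hecke algebra $A=\C_t[W]$ has a basis $(e_w)_{w\in W}$ and unit $e_1$. It is
generated by the $e_s$, $s\in S$, with
\[
e_se_w=\begin{cases} e_{sw}&\text{if } s\notin L(w),\\
t\,e_{sw}+(t-1)e_w&\text{if } s\in L(w).\end{cases}
\]
Declare the $e_w$ orthogonal, with $\|e_w\|^2=t^{d(w)}$, and let $L^2_t$ be
the completion. Multiplication by $e_w$ on either side is bounded, and its
adjoint is multiplication by $e_{w^{-1}}$. A bounded operator $F$ on
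$(L^2_t)^N$ that commutes with the left action of $A$ has the trace
$\tr F=\sum_i\langle F\epsilon_i,\epsilon_i\rangle$, where $\epsilon_i$ has
$e_1$ in place $i$ and zeros elsewhere. One has $\tr FG=\tr GF$. The main
theorem uses this identity only for finite groups. In that case $F$ and $G$ are
matrices over $A$, and the identity holds because
$\langle e_ve_w,e_1\rangle=\langle e_w,e_{v^{-1}}\rangle$ is symmetric in $v$
and $w$.

By (C1), the formula
\[
\Phi f=\Bigl(W_\sigma(t)^{-1/2}\sum_{w\in W}f(w\sigma)\,e_w\Bigr)_{\sigma\in D^{(k)}}
\]
embeds $L^2_tC^k(\Sigma)$ isometrically in
$\bigoplus_{\sigma\in D^{(k)}}L^2_t$. Put
$p_\sigma=W_\sigma(t)^{-1}\sum_{u\in W_\sigma}e_u$. Then
$e_up_\sigma=t^{d(u)}p_\sigma$ for $u\in W_\sigma$. Hence $p_\sigma$ is a
self-adjoint idempotent, and $Ap_\sigma$ consists of the elements of $A$ whose
coefficients are constant on each coset $wW_\sigma$. So $\Phi$ identifies the
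finitely supported cochains $C^k_c(\Sigma)$ with $\bigoplus Ap_\sigma$, and
$L^2_tC^k(\Sigma)$ with $\bigoplus L^2_tp_\sigma$. Both thereby become left
$A$--modules. Reading off the coefficient of $e_x$, we find that for \emph{any}
$x\in\tau_0$
\begin{equation}\label{eq:action}
(e_sf)(\tau)=\begin{cases} t\,f(s\tau)&\text{if } s\notin L(x),\\
f(s\tau)+(t-1)f(\tau)&\text{if } s\in L(x).\end{cases}
\end{equation}
The same $x$ can be used for all faces of $\tau$, so $e_s$ commutes with
$\delta$. Being self-adjoint, it also commutes with $\partial^t$ and with $P$.

The trace of a bounded $A$--linear operator $F$ on $L^2_tC^k(\Sigma)$ is
defined by extending $F$ by zero to the orthogonal complement of the image of
$\Phi$. The projection of $\epsilon_\sigma$ to that image is
$\epsilon_\sigma p_\sigma=W_\sigma(t)^{-1/2}\Phi\one_\sigma$. Therefore
\begin{equation}\label{eq:trace}
\tr F=\sum_{\sigma\in D^{(k)}}\frac{(F\one_\sigma)(\sigma)}{W_\sigma(t)} .
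\end{equation}
The dimension of a closed submodule is the trace of the orthogonal projection
onto it. The weighted Betti numbers and Euler characteristic are
\[
b^k_t=\tr\bigl(P\text{ on }L^2_tC^k(\Sigma)\bigr),\qquad
\chi_t=\sum_k(-1)^kb^k_t .
\]

For $T\in\F$ all this applies to $W_T$, to the subalgebra $A_T=\C_t[W_T]$ and
to the finite-dimensional space $C^k(\Sigma_T)$. We denote the corresponding
trace by $\tr_T$. It is given by \eqref{eq:trace}, with the same denominators,
the sum being restricted to those $\sigma\in D^{(k)}$ that lie in $\Sigma_T$.

\section{Duality}\label{sec:dual}

This section is used only in Corollary \ref{cor:manifold}. Let $\partial D$ be
the subcomplex of $D$ spanned by the $W_U$ with $U\neq\emptyset$. The pair
$(D,\partial D)$ is a \emph{generalised homology $n$--disc} if it is a homology
$n$--manifold with boundary and has the homology of $(D^n,S^{n-1})$. We quote
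two theorems of Davis \cite[Sections 8.2 and 10.6]{Da}: the complex $\Sigma$ is
always contractible, and it is a homology $n$--manifold when $(D,\partial D)$
is a generalised homology $n$--disc.

\begin{propo}[{compare \cite[Theorem 6.1]{Dy}}]\label{prop:dual}
If $(D,\partial D)$ is a generalised homology $n$--disc, then
$b^k_t=b^{n-k}_{1/t}$ for all $k$ and all $t>0$.
\end{propo}

\begin{proof}
We exhibit two projective resolutions of the one-dimensional $A$--module on
which every $e_s$ acts by $-1$.

The first is $(C^{n-*}_c(\Sigma),\delta)$. By ordinary Poincar\'e duality,
$H^*_c(\Sigma)$ is one-dimensional, spanned by the class of $\one_\sigma$ for
any $n$--simplex $\sigma$. Given $s\in S$, choose $\sigma$ containing the edge
$(\{1\}\subset\{1,s\})$, and let $\eta$ be the face opposite to $\{1\}$. The
two $n$--simplices containing $\eta$ are $\sigma$ and $s\sigma$. Thus
$\delta\one_\eta=\one_\sigma+\one_{s\sigma}=(1+e_s)\one_\sigma$, and $e_s$ acts
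on $H^n_c(\Sigma)$ by $-1$.

The second is $(C^*_c(\Sigma),\partial^{1/t})$, which is at first a complex of
$\C_{1/t}[W]$--modules. Multiplication by $t^{-d}$ identifies it with the
ordinary chain complex. So its homology is one-dimensional, spanned by the
class of $\one_v$ for any vertex $v$. Taking $v=\{1,s\}$ in \eqref{eq:action}
shows that $e_s$ acts on the homology by $1/t$. The map
\[
j\colon A\to\C_{1/t}[W],\qquad j(e_w)=(-t)^{d(w)}e_w,
\]
respects the multiplication rule, the involution $e_w\mapsto e_{w^{-1}}$ and
the scalar product. Hence it is an algebra isomorphism that preserves traces
and dimensions. We let $A$ act on the second complex through $j$. Then $e_s$
acts on its homology by $-1$.

The two resolutions are chain homotopy equivalent over $A$. Their terms are
finite sums of modules $Ap$, with $p$ a self-adjoint idempotent. Every
$A$--linear map between such sums is right multiplication by a matrix over $A$,
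and so is bounded. The equivalences and homotopies therefore extend to the
completions, where they induce bounded $A$--linear isomorphisms of reduced
homology. Isomorphic modules have the same dimension, since $\tr FG=\tr GF$.
\end{proof}

\section{Degree zero}\label{sec:zero}

Let $\one$ be the $k$--cochain that is identically $1$. Applying $\Phi$ gives
\begin{equation}\label{eq:volume}
\|\one\|_t^2=W(t)\sum_{\sigma\in D^{(k)}}\frac1{W_\sigma(t)} .
\end{equation}
In particular, \emph{if $t<\rho_W$, then every bounded cochain is
square-summable}.

\begin{propo}\label{prop:zero}
If the series $W(t)$ converges, then $b^0_t=1/W(t)$. Otherwise $b^0_t=0$.
\end{propo}

\begin{proof}
Since $\Sigma$ is connected, the harmonic $0$--cochains are the square-summable
constants. If $W(t)$ diverges, the only one is $0$, by \eqref{eq:volume}. If
$W(t)$ converges, then $P\one_\sigma=\|\one\|_t^{-2}\,\one$ for every
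$\sigma\in D^{(0)}$. Now combine \eqref{eq:trace} and \eqref{eq:volume}.
\end{proof}

\section{Retractions}\label{sec:retr}

Let $T\in\F$. Define $r_T\colon W\to W_T$ by $r_T(w)=u$, where $w=uv$ is the
factorisation in (C1). By (C1),
\begin{equation}\label{eq:r}
r_T(gw)=g\,r_T(w)\quad\text{for }g\in W_T,\qquad\qquad L(r_T(w))=L(w)\cap T .
\end{equation}
The following property is well known; we include the proof.

\begin{lem}\label{lem:coset}
The image under $r_T$ of a spherical coset is a spherical coset.
\end{lem}

\begin{proof}
After a translation by an element of $W_T$, the coset is $R=v_0W_U$ with
$r_T(v_0)=1$. Put $J=\{s'\in T\mid s'R=R\}$. Then $W_Jv_0\subseteq R$, so
$W_J\subseteq r_T(R)$.

For the opposite inclusion it is enough to show that if $x\in R$,
$r_T(x)\in W_J$ and $s\in U$, then $r_T(xs)\in W_J$. Write $x=uv$ with
$u=r_T(x)$, and note that $v=u^{-1}x\in R$. If $L(vs)\cap T=\emptyset$, then
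$r_T(xs)=u$. Otherwise (C2) gives $vs=s'v$ for some $s'\in T$. In that case
$s'R=s'vW_U=vW_U=R$, so $s'\in J$ and $r_T(xs)=us'\in W_J$.
\end{proof}

Taking images preserves inclusions, so $r_T$ defines a simplicial retraction
$\Sigma\to\Sigma_T$. The induced cochain map is $(r_T^*f)(\tau)=f(r_T\tau)$,
read as $0$ when the chain $r_T\tau$ has a repeated term. Let $i_T^*$ denote
the restriction of cochains from $\Sigma$ to $\Sigma_T$.

\begin{lem}\label{lem:linear}
If $t<\rho_W$, then
\[
r_T^*\colon C^*(\Sigma_T)\to L^2_tC^*(\Sigma)\qquad\text{and}\qquad
i_T^*\colon L^2_tC^*(\Sigma)\to C^*(\Sigma_T)
\]
are $A_T$--linear cochain maps.
\end{lem}

\begin{proof}
Both commute with $\delta$, being induced by simplicial maps. A cochain
$r_T^*f$ takes finitely many values, so it is square-summable by
\eqref{eq:volume}.

Let $s\in T$. Formula \eqref{eq:action} shows at once that $i_T^*$ commutes
with $e_s$. For $r_T^*$, apply \eqref{eq:action} at $\tau$ with some
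$x\in\tau_0$, and at $r_T\tau$ with $r_T(x)$. By \eqref{eq:r}, the same case of
the formula occurs both times, and $r_T(s\tau)=s\,r_T\tau$. Hence
$(e_sr_T^*f)(\tau)=(r_T^*e_sf)(\tau)$. (If $r_T\tau$ has a repeated term, then
so does $r_T(s\tau)$, and both sides are $0$.)
\end{proof}

Define integers $m_T$, $T\in\F$, by descending induction on $T$, so that
\begin{equation}\label{eq:m}
\sum_{T\in\F,\ T\supseteq V}m_T=1\qquad\text{for every }V\in\F .
\end{equation}

\begin{lem}\label{lem:ie}
For every simplex $\sigma$ of $D$, the following identity of cochains on
$\Sigma$ holds:
\[
\one_\sigma=\sum_{T\in\F,\ \sigma\subseteq\Sigma_T}m_T\;r_T^*\one_\sigma .
\]
\end{lem}

\begin{proof}
For a spherical coset $R$ put
\[
L_-(R)=\bigcap_{y\in R}L(y),\qquad L_+(R)=\bigcup_{y\in R}L(y).
\]
We have $L(y)\subseteq L(yz)$ whenever $d(yz)=d(y)+d(z)$. So, by (C1) and (C3),
$L_-(R)$ and $L_+(R)$ are the values of $L$ at the shortest and at the longest
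element of $R$. In particular $L_+(R)\in\F$, and $L_-(R)$ is empty exactly when
$1\in R$. Since $L_+(W_U)=U$, it follows that
\[
R=W_U\quad\Longleftrightarrow\quad L_-(R)=\emptyset\ \text{ and }\ L_+(R)=U .
\]
Moreover $L_\pm(r_TR)=L_\pm(R)\cap T$, by \eqref{eq:r}.

Now let $\sigma=(W_{U_0}\subsetneq\dots\subsetneq W_{U_k})$, and fix a
$k$--simplex $\tau$ of $\Sigma$. For any $T\subseteq S$, put $\varphi(T)=1$ if
\[
L_-(\tau_i)\cap T=\emptyset\quad\text{and}\quad L_+(\tau_i)\cap T=U_i
\qquad\text{for }i=0,\dots,k,
\]
and put $\varphi(T)=0$ otherwise. By the previous paragraph, $\varphi(S)=1$
means that $\tau=\sigma$, and for $T\in\F$ the equality $\varphi(T)=1$ means
that $r_T\tau=\sigma$ (which forces $\sigma\subseteq\Sigma_T$). So the identity
to be proved, evaluated at $\tau$, reads
$\varphi(S)=\sum_{T\in\F}m_T\varphi(T)$.

All the sets $L_\pm(\tau_i)$ are contained in $B=L_+(\tau_k)$, so $\varphi(T)$
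depends only on $T\cap B$. By M\"obius inversion on the subsets of $B$, there
are numbers $c_V$ with $\varphi(T)=\sum_{V\subseteq T\cap B}c_V$ for all
$T\subseteq S$. Since $B\in\F$, formula \eqref{eq:m} applies to every
$V\subseteq B$, and
\[
\sum_{T\in\F}m_T\varphi(T)
=\sum_{V\subseteq B}c_V\sum_{T\in\F,\ T\supseteq V}m_T
=\sum_{V\subseteq B}c_V=\varphi(S).\qedhere
\]
\end{proof}

\section{Vanishing in positive degrees}\label{sec:van}

\begin{thm}[{Dymara \cite[Theorem 10.3]{Dy}}]\label{thm:main}
If $(W,S)$ is any Coxeter system with $S$ finite and $0<t<\rho_W$, then
$b^k_t=0$ for every $k>0$, and $b^0_t=\chi_t=1/W(t)$.
\end{thm}

\begin{proof}
Fix $k>0$. For $T\in\F$ consider
\[
Q_T=i_T^*\,P\,r_T^*\colon\ C^k(\Sigma_T)\to C^k(\Sigma_T).
\]
By Lemma \ref{lem:linear}, this operator is well defined and $A_T$--linear.
From \eqref{eq:trace} and Lemma \ref{lem:ie} we get
\begin{equation}\label{eq:main}
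b^k_t=\sum_{\sigma\in D^{(k)}}\frac{(P\one_\sigma)(\sigma)}{W_\sigma(t)}
=\sum_{T\in\F}m_T\sum_{\substack{\sigma\in D^{(k)}\\ \sigma\subseteq\Sigma_T}}
\frac{(Pr_T^*\one_\sigma)(\sigma)}{W_\sigma(t)}
=\sum_{T\in\F}m_T\tr_TQ_T .
\end{equation}

Since $\Sigma_T$ is a cone and $k>0$, the cocycles and the coboundaries form
the same submodule of $C^k(\Sigma_T)$. Let $E$ be the orthogonal projection
onto it. It is $A_T$--linear, because the $e_s$ are self-adjoint. Harmonic
cochains are cocycles, and they restrict to cocycles, so $EQ_T=Q_T$. For
$g\in C^{k-1}(\Sigma_T)$ we have $r_T^*g\in L^2_tC^{k-1}(\Sigma)$, and hence
$Pr_T^*\delta g=P\delta r_T^*g=0$; so $Q_TE=0$. Therefore
\[
\tr_TQ_T=\tr_T(EQ_T)=\tr_T(Q_TE)=0 .
\]
By \eqref{eq:main}, $b^k_t=0$. It follows that $\chi_t=b^0_t$, and this number
is $1/W(t)$ by Proposition \ref{prop:zero}.
\end{proof}

\begin{remark}
The theorem, here as in \cite{Dy}, is about reduced cohomology. Dymara's route
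to it passes through a bounded chain contraction, and so shows in addition that
$\delta$ has closed image for $t<\rho_W$. The argument above neither needs nor
recovers that contraction.
\end{remark}

By the additivity of dimension and \eqref{eq:trace}, for every $t>0$ we have
$\chi_t=\sum_{\sigma\subseteq D}(-1)^{\dim\sigma}/W_\sigma(t)$. This rational
function agrees with $1/W(t)$ for small $t$, by Theorem \ref{thm:main}. Thus
$\chi_t=1/W(t)$ for all $t>0$, if $W(t)$ is read as the rational function that
continues the growth series. We read it in this way in the last statement.

\begin{coro}[{Dymara \cite[Corollary 10.4]{Dy}}]\label{cor:manifold}
Let $(D,\partial D)$ be a generalised homology $n$--disc. If $t<1/\rho_W$, then
$b^n_t=0$. If $t>1/\rho_W$, then $b^k_t=0$ for all $k\neq n$, and
$b^n_t=(-1)^n\chi_t=(-1)^n/W(t)$.
\end{coro}

\begin{proof}
Proposition \ref{prop:dual} gives $b^k_t=b^{n-k}_{1/t}$. In the first case the
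growth series diverges at $1/t$, and Proposition \ref{prop:zero} applies. In
the second case Theorem \ref{thm:main} applies to $1/t$, so that only $b^n_t$
contributes to $\chi_t$.
\end{proof}

\end{document}
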